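\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\dnf}{\mathop{\mathpalette\Ind{}}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill\dag\medskip}

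\title[Forking without the order property]{Forking in Abstract Elementary Classes without the Order Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boney and Grossberg proved that coheir is an independence relation in an Abstract Elementary Class with a monster model, provided that the class is tame and type short, that it has no order property, and that coheir satisfies the existence and extension property $(E)$. We prove in ZFC that, on sufficiently saturated models, failure of the order property is enough. It implies $(E)$ for types of every length, and it makes coheir a stable independence relation on those models. No tameness, shortness or large cardinal is assumed, and the converse holds. It follows that a class with a monster model and without the order property is Galois stable, and is tame over sufficiently saturated models.
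\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shelah asked in \cite[Remark 4.9]{sh394} whether forking has an analogue in Abstract Elementary Classes (AECs). Makkai and Shelah \cite{ms} had found one for categorical $L_{\kappa,\omega}$ theories with $\kappa$ strongly compact. Boney and Grossberg replaced the large cardinal by conditions on the class. Their main theorem \cite[Theorem 5.1]{bg} concerns an AEC with amalgamation, joint embedding, and no maximal models. It says that $\kappa$-coheir is an independence relation if the class is fully $<\kappa$-tame and -type short, the weak $\kappa$-order property fails, and coheir satisfies existence and extension, called $(E)$.

The first and third of these conditions stand in for the compactness theorem. We show that neither is needed to obtain forking on sufficiently saturated models.

\begin{theorem*}[\ref{main}, \ref{equiv}]
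Let $K$ be an AEC with amalgamation, joint embedding, and no maximal models. The following are equivalent.
\begin{enumerate}
\item $K$ does not have the order property.
\item For some $\theta$, the $\theta$-coheir relation on the $\theta$-saturated models of $K$ has existence, extension, symmetry, transitivity, uniqueness, and local character.
\item For some $\mu$, $K$ is Galois stable in every $\lambda=\lambda^\mu$.
\end{enumerate}
\end{theorem*}

There is no bound on the sizes of the models in (2). The proof has two further consequences.

\begin{theorem*}
Let $K$ be as above.
\begin{itemize}
\item If $K$ has no order property, then $K$ is $<\theta$-tame over $\theta$-saturated models for some $\theta$; see Theorem \ref{main}.
\item If $K$ is fully $<\kappa$-tame and -type short and has no weak $\kappa$-order property, then $\kappa$-coheir satisfies $(E)$ on the $\theta$-saturated models for some $\theta$, and is an independence relation there in the exact sense of \cite{bg}; see Corollary \ref{bgcor}.
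\end{itemize}
\end{theorem*}

The closest earlier results are the following.
\begin{enumerate}
\item Vasey \cite[Theorem 5.15]{vinf} showed that, in a stable, fully tame and short class, coheir on sufficiently saturated models has the properties of forking except possibly extension. In \cite{vbuild} he obtained a global relation with extension from full tameness and shortness, categoricity in unboundedly many cardinals, and an additional assumption called dense type-locality. (A stronger statement is attributed to that paper in \cite[Section 5]{bg}; we describe its final version.)

\item Lieberman, Rosick\'y, and Vasey \cite{lrv} proved from a large cardinal axiom that failure of the order property is equivalent to the existence of a stable independence relation on a subclass of saturated models. For AECs with a monster model, our theorem removes the large cardinals. By contrast, tameness of all AECs is itself a large cardinal axiom \cite{bu}.

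\item The equivalence of (1) and (3) was known for tame classes \cite[Theorem 4.13]{vinf}.
\end{enumerate}
A recent preprint \cite{oai} announces Shelah's eventual categoricity conjecture in ZFC. We know it only through its abstract and do not use it. Our results assume no categoricity and cover strictly stable classes.

The main difficulty is at limit stages. A union of independent amalgams need not obviously be independent, since Galois types need not be determined by their restrictions to the members of a chain. We deal with this by amalgamating in all finite dimensions at once. If a union were not independent, then higher amalgamation would let us repeat the failure in an arbitrary pattern, and this yields the order property.

Several ingredients are borrowed. Blueprints are extracted by Morley's method \cite{morley}, and convergent sequences come from Shelah \cite[Chapter V.A]{shbook}. The trade between size and dimension originates in Shelah's excellent classes \cite{sh87}; see also \cite{gk} and \cite{sv}. The pair $\D(0)\prec\D(1)$ below is an analogue of Poizat's beautiful pairs \cite{poizat}, and Lemma \ref{guess} is in the spirit of Shelah's black boxes.

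Section \ref{prelim} collects consequences of the failure of the order property. Section \ref{blue} shows that types over saturated models are locally averages of blueprints. Section \ref{cubes} passes to higher dimensions. Section \ref{chains} proves the theorem on unions, and Section \ref{fill} uses it to amalgamate over an arbitrary saturated model. Section \ref{mainsec} proves the main theorem and discusses its hypotheses.

\section{Preliminaries}\label{prelim}

For background on AECs see \cite{baldwin}. Our AECs may be many-sorted. All have amalgamation and joint embedding, and we work in monster models, viewed as proper classes. Types are Galois types. A map between subsets of a monster model is \emph{elementary} if it extends to an isomorphism between submodels. We write $a\equiv_C b$ if some elementary map fixes $C$ and sends $a$ to $b$. When $C$ is a proper class, this is required for each subset of $C$.

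A \emph{$\nu$-tuple} is a tuple indexed by a set of size at most $\nu$, and we identify sets with enumerations of them. The cardinals $\mu,\nu$ are always at least the L\"owenheim-Skolem number, so there are at most $2^\nu$ types of $\nu$-tuples over a set of size $\nu$. A set $B$ is \emph{$\theta$-saturated} if it realizes all types of length $<\theta$ over its subsets of size $<\theta$. For $\theta$ above the L\"owenheim-Skolem number, these are exactly the $\theta$-Galois saturated models.

\begin{defin}
An AEC has the \emph{order property} if there is $\nu$ such that, for every $\chi$, there are $\nu$-tuples $\seq{a_i,b_i:i<\chi}$ with $a_ib_j\not\equiv a_jb_i$ for all $i<j$.
\end{defin}

By the Erd\H{o}s-Rado theorem, this is the usual notion from \cite[Definition 4.3]{sh394}, with tuples of any length allowed.

\begin{defin}
For a model $M$ and sets $A,B$, we write $A\dnf^\theta_M B$ if, for all $a\subseteq A$ and $b\subseteq M\cup B$ of size $<\theta$, the type of $a$ over $b$ is realized in $M$. This relation is \emph{$\theta$-coheir}.
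\end{defin}

\begin{hypothesis}\label{hyp}
Until Corollary \ref{equiv}, $K$ is an AEC with amalgamation, joint embedding, and no maximal models, and without the order property.
\end{hypothesis}

In this section and the next, $L$ is any AEC with amalgamation and joint embedding and without the order property. Let $\chi_0(\nu)\geq\nu$ be a cardinal such that no sequence of $\nu$-tuples as in the definition has length $\chi_0(\nu)$, and put $\chi(\nu)=(2^{\chi_0(\nu)})^+$. A well-ordered sequence is \emph{indiscernible} if any two subsequences of the same order type have the same type.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item If $\seq{a_i}$ is an indiscernible sequence of $\nu$-tuples and $b$ is a $\nu$-tuple, then all but fewer than $\chi(\nu)$ of the tuples $a_ib$ have the same type.
\item If $B$ is $\chi(\nu)$-saturated and $r$ is a $\nu$-tuple, there is $C\subseteq B$ of size at most $\chi_0(\nu)$ such that $b\equiv_Cb'$ implies $rb\equiv rb'$ for all $\nu$-tuples $b,b'$ from $B$.
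\item If $\Gamma=2^{2^{\chi(\nu)}}$ and $\seq{b_\gamma:\gamma<\Gamma}$ are $\nu$-tuples, there are at most $\Gamma$ functions of the form $\gamma\mapsto gtp(b_\gamma r)$ with $r$ a $\nu$-tuple.
\end{enumerate}
\end{lemma}

\pf Write $\chi_0=\chi_0(\nu)$.

(1) It is enough to show that at most one type occurs $\chi_0^+$ times. If $p\neq q$ both do, then, possibly exchanging them, there are sets of indices $P<Q$ of order type $\chi_0$ on which the types are $p$ and $q$ respectively. For $j<\chi_0$, the first $j$ members of $P$ followed by $Q$ have order type $\chi_0$. So there is $b_j$ such that, for $i<\chi_0$, $a_ib_j$ has type $p$ if $i<j$ and type $q$ otherwise. This contradicts the choice of $\chi_0$.

(2) If not, choose in $B$, for $i<\chi_0$, tuples $b_i\equiv_{a_{<i}}b_i'$ with $rb_i\not\equiv rb_i'$, and then $a_i$ realizing the type of $r$ over $b_{\leq i}b'_{\leq i}$. For $i<j$ we have $a_ib_j\equiv a_ib_j'$ and $a_jb_i\not\equiv a_jb_i'$. Hence $a_i(b_jb_j')\not\equiv a_j(b_ib_i')$, again a contradiction.

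(3) Put the $b_\gamma$ in a $\chi(\nu)$-saturated model of size at most $\Gamma$. By (2), the function is determined by $C$ and by a map from types over $C$ to types over $\emptyset$. \epf

\begin{lemma}\label{guess}
For every $n\geq1$ and $\nu$ there are sets $\Gamma_1,\dots,\Gamma_n$ and a function $t$ on $\prod_i\Gamma_i$ with the following property. If $a_1(\bar\gamma),\dots,a_n(\bar\gamma)$ are $\nu$-tuples and $a_i(\bar\gamma)$ does not depend on $\gamma_i$, then $gtp(a_1(\bar\gamma)\dots a_n(\bar\gamma))=t(\bar\gamma)$ for some $\bar\gamma$.
\end{lemma}

\pf For $n=1$, let $t$ enumerate the types of $\nu$-tuples. For $n>1$, let $\Gamma_n=\Gamma$ be as in Lemma \ref{basic}(3), and let $\Gamma_1,\dots,\Gamma_{n-1},t'$ work for $n-1$ and $\Gamma$-tuples. Given $\bar\gamma'\in\prod_{i<n}\Gamma_i$, realize $t'(\bar\gamma')$ by $\seq{b_{i,\gamma}:i<n,\gamma<\Gamma}$. List the functions $\gamma\mapsto gtp(b_{1,\gamma}\dots b_{n-1,\gamma}r)$ as $\seq{F_\epsilon:\epsilon<\Gamma}$, and put $t(\bar\gamma',\gamma)=F_\gamma(\gamma)$.

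Now let the $a_i$ be given. Choose $\bar\gamma'$ at which $t'$ is correct for the tuples $\seq{a_i(\bar\gamma',\gamma):\gamma<\Gamma}$, $i<n$. Since $a_n(\bar\gamma',\gamma)$ does not depend on $\gamma$, it gives one of the functions $F_\epsilon$. Then $t$ is correct at $(\bar\gamma',\epsilon)$. \epf

We often use the following observation. Suppose that a condition on $(c,c',x)$ depends only on the type of $cc'x$. There is only a set of types of pairs of $\mu$-tuples. Hence there is $\tau(\mu)\geq\mu$ such that, if $\mu$-tuples $c,c'$ satisfy the condition with some $x$, then they do so with a $\tau(\mu)$-tuple $x$. We apply this to conditions of the form ``$x$ lies in certain sorts, and $cx$ and $c'x$ have different types,'' and choose $\tau$ to work for all of them.

We write $\nu\gg\mu$ when $\nu$ is above a bound that depends only on $\mu$ and the class. Only countably many classes will occur. So we can fix an increasing class function $h$, with $h(\mu)\geq2^\mu$, that exceeds all the bounds in Sections \ref{prelim}--\ref{cubes}. A cardinal $\theta>LS(K)$ is \emph{$h$-closed} if $\mu<\theta$ implies $h(\mu)<\theta$.

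\section{Blueprints and average types}\label{blue}

\begin{defin}
A \emph{blueprint} for $L$ is a functor $\Phi$ from finite linear orders and increasing injections to $L$ and $L$-embeddings. We extend it to all linear orders by directed colimits, and treat its maps as inclusions. Viewed as structures with sorts $\Phi(0),\Phi(1),\dots$ and ordered sort by sort, the blueprints form an AEC $L'$ with the same L\"owenheim-Skolem number.

For $c\in\Phi(k)$ and $t\in[J]^k$, let $c_t\in\Phi(J)$ be the corresponding image of $c$. The \emph{array} of $c$ over $J$ is $\seq{c_t:t\in[J]^k}$. The array of a tuple consists of the arrays of its entries.
\end{defin}

The following is Morley's theorem combined with Shelah's presentation theorem; see \cite[Theorem 8.18 and Appendix A]{baldwin}.

\begin{fact}\label{morley}
Let $M\in L$, $\Lambda\geq\beth_{(2^\mu)^+}$, and $F_\epsilon:[\Lambda]^{k_\epsilon}\to M$ for $\epsilon<\mu$. There are a blueprint $\Phi$ and elements $c^\epsilon\in\Phi(k_\epsilon)$ with the following property. For every $k$ there are $s\in[\Lambda]^k$ and an $L$-embedding $\Phi(s)\to M$ that sends $c^\epsilon_t$ to $F_\epsilon(t)$ for all $\epsilon$ and all $t\in[s]^{k_\epsilon}$.
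\end{fact}

We call this \emph{extraction}. By coherence, it preserves the statements that certain values on the subsets of a finite set enumerate a submodel, or enumerate the graph of an $L$-embedding.

\begin{lemma}\label{derived}
$L'$ has amalgamation and joint embedding, and does not have the order property. Its monster model $\D$ satisfies the following.
\begin{enumerate}
\item If $\Lambda\gg\mu$, then two $\mu$-tuples of the same sorts have the same type iff their arrays over $\Lambda$ have the same $L$-type.
\item $\D(0)$ and $\D(1)$ are monster models for $L$, and $L$-elementary maps within $\D(0)$ are $L'$-elementary.
\end{enumerate}
\end{lemma}

\pf Let $\Phi_1,\Phi_2$ have size at most $\mu$, and let $f_\ell:\Phi_\ell(\Lambda)\to M$ be $L$-embeddings. Extract from the functions $t\mapsto f_\ell(c_t)$, for $c$ in $\Phi_\ell$. This gives embeddings of $\Phi_1$ and $\Phi_2$ into one blueprint, which identify $c$ and $c'$ whenever $f_1$ and $f_2$ identify their arrays. Amalgamation, joint embedding, and (1) follow. By (1), the order property for $L'$ would give the order property for $L$.

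The assertions about $\D(0)$ follow by considering constant blueprints. For $\D(1)$, let $N\succ\Phi(1)$. Amalgamate $\Phi(\Lambda)$ with a copy of $N$ over $\Phi(\{j\})$ for each $j<\Lambda$, and extract. We get $\Psi\succ\Phi$ and an embedding of $N$ into $\Psi(1)$ over $\Phi(1)$. \epf

For an ordinal $\Gamma$, the \emph{shift} of $\Phi$ is the blueprint $\Phi^{+\Gamma}(J)=\Phi(\Gamma+J)$. It extends $\Phi$. If $c\subseteq\Phi\prec\D$ and we embed $\Phi^{+\Gamma}$ in $\D$ over $\Phi$, then the array of $c$ over $\Gamma$ lands in $\D(0)$. We call it a \emph{reflection} of $c$ of length $\Gamma$. Its restriction to a subset of $\Gamma$ is again a reflection. If $\rho$ is a reflection of $c$ and $c'\rho'\equiv c\rho$, then $\rho'$ is a reflection of $c'$.

\begin{lemma}\label{reflect}
Let $\rho$ be a reflection of length $\Gamma\gg\mu$ of a $\mu$-tuple $c$. Then $c'\equiv_\rho c$ implies $c'\equiv_{\D(0)}c$.
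\end{lemma}

\pf Let $b$ be a $\tau(\mu)$-tuple from $\D(0)$, let $\Lambda\gg\tau(\mu)$, and suppose $\Gamma\geq\chi(\Lambda)$ is a cardinal. Work in $\D(\Gamma)$, which contains $\Phi(\Gamma+\Gamma)$, and cut both copies of $\Gamma$ into consecutive blocks of order type $\Lambda$. The arrays of $c$ over the blocks form an indiscernible sequence. Since $b$ has sort $0$, every block of the second copy has, together with $b$, the type of the array of $cb$ over $\Lambda$. By Lemma \ref{basic}(1), so do all but fewer than $\chi(\Lambda)$ blocks of $\rho$. Thus $\rho$ and $b$ determine the type of $cb$, by Lemma \ref{derived}(1). As $\rho$ is also a reflection of $c'$, we get $cb\equiv c'b$. This suffices, by the choice of $\tau$. \epf

\begin{defin}
Identify the monster model $\C$ of $L$ with $\D(0)$. For $c\subseteq\D(1)$, let $\Av(c)$ be the $L$-type of $c$ over $\C$, computed in $\D(1)$. Such types are \emph{average types}.

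An average type $q$ is \emph{$E$-invariant} if every elementary map $f:Z\to\C$ that fixes $E\subseteq Z$ carries $q\rest Z$ to $q\rest f(Z)$. In that case, $\seq{a_i}$ is a \emph{Morley sequence} of $q$ over $E$ if there is an increasing continuous chain of models $G_i\supseteq E\cup a_{<i}$ such that $a_i$ realizes $q\rest G_i$.
\end{defin}

\begin{lemma}\label{avg}
Let $q=\Av(c)$, where $c$ is a $\mu$-tuple. Then $q$ is invariant over every reflection of $c$ of length $\gg\mu$. If $q$ is $E$-invariant, the following hold.
\begin{enumerate}
\item Morley sequences of $q$ over $E$ of the same length have the same type over $E$.
\item If $c\subseteq\Phi\prec\D$ and $E\subseteq\Phi(0)$, then every embedding of $\Phi(\Gamma)$ into $\C$ over $\Phi(0)$ takes the array of $c$ to a Morley sequence over $E$.
\item A Morley sequence $I$ \emph{converges} to $q$: for each $\nu\geq\mu$ and each $\nu$-tuple $b$, all but fewer than $\chi(\nu)$ members of $I$ realize $q\rest b$. If $|I|\geq\chi(\tau(\mu))$, then $I$ converges to no other average type, and $q$ is $I$-invariant.
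\end{enumerate}
\end{lemma}

\pf The first assertion follows from Lemmas \ref{reflect} and \ref{derived}(2).

(1) Let $\seq{a_i,G_i}$ and $\seq{a_i',G_i'}$ be given. We build increasing embeddings $f_i:G_i\to\C$ and $f_i':G_i'\to\C$ over $E$ with $f_i(a_j)=f'_i(a_j')$ for $j<i$. Take unions at limits. Given $f_i$ and $f_i'$, let $a$ realize $q$ over both images. By invariance, they extend to maps that send $a_i$ and $a_i'$ to $a$.

(2) Embedding $\Phi^{+\gamma}$ in $\D$ over $\Phi$ shows that the type of $c_\gamma$ over $\Phi(\gamma)$ is the restriction of $q$ to one copy of $\Phi(\gamma)$ over $\Phi(0)$. By invariance, the same holds for every copy.

(3) By (1), (2), and invariance, we may assume that $I$ is a reflection. Then the proof of Lemma \ref{reflect}, with blocks of length one, gives convergence. Uniqueness of the limit follows from the choice of $\tau$. Finally, if $b\equiv_Ib'$, choose $c'$ with $cIb\equiv c'Ib'$ in $L'$. Then $I$ converges to $\Av(c')$, so $\Av(c')=q$. This is invariance over $I$. \epf

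Extraction preserves only information about finitely many indices, so it need not preserve the average of a sequence. The next proof gets around this by naming enough embeddings.

\begin{prop}\label{local}
Let $\nu\geq\tau(\mu)$ and $\nu'\gg\nu$. Let $B\subseteq\C$ be $\nu'$-saturated and $r$ a $\mu$-tuple. There is an average type $q$ that agrees with the type of $r$ on every $\nu$-tuple from $B$, and that has a Morley sequence $I\subseteq B$ with $\chi(\nu)\leq|I|<\nu'$.
\end{prop}

\pf Let $\Gamma\gg\nu$, $\Lambda=\beth_{(2^\Gamma)^+}$, and $\Gamma'=\chi(\Lambda)$. Take $C\subseteq B$ from Lemma \ref{basic}(2) for $\Lambda$-tuples. For a $\Lambda$-tuple $b$ from $\C$, let $p(b)$ be the type of $rb'$, where $b'\subseteq B$ and $b'\equiv_Cb$. Say that $a$ is \emph{generic over $b$} if $ab$ has type $p(b)$.

For $i<\Gamma'+\Lambda$, choose increasing models $C\subseteq C_i\subseteq B$ of size at most $2^{\Gamma'}$ and tuples $a_i\subseteq C_{i+1}$ with $a_i\equiv_{C_i}r$. Require that $C_{i+1}$ realizes all types of $\Lambda$-tuples over $C\cup a_{\leq i}$.

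\medskip\noindent{\bf Claim:} If $\mu\leq\nu_1\leq\Lambda$ and $b$ is a $\nu_1$-tuple, then all but fewer than $\chi(\nu_1)$ of the $a_i$ are generic over $b$.

For each exceptional $i$, choose $b_i\subseteq C_{i+1}$ with $b_i\equiv_{Ca_{\leq i}}b$. If $i<j$ are exceptional, then $a_jb_i$ has type $p(b)$ and $a_ib_j$ does not. This proves the claim.\medskip

For finite sets $s$ of indices, choose models $H(s)$ of size at most $\mu$, increasing with $s$, such that $H(\emptyset)\subseteq C_0$ and $\bigcup_{i\in s}a_i\subseteq H(s)\subseteq C_{\max s+1}$. Extend $H$ to infinite sets by directed unions. Let $J=[\Gamma',\Gamma'+\Lambda)$. By the claim, we can choose increasing $i_\gamma<\Gamma'$, for $\gamma<\Gamma$, so that $a_{i_\gamma}$ is generic over $H(J\cup S_\gamma)$, where $S_\gamma=\{i_\beta:\beta<\gamma\}$. Put $I=\seq{a_{i_\gamma}:\gamma<\Gamma}$.

For $\alpha\in J$, both $a_\alpha$ and $a_{i_\gamma}$ are generic over $H((J\cap\alpha)\cup S_\gamma)$. So there is an embedding $g_{\gamma,\alpha}$ of $H((J\cap\alpha)\cup\{\alpha\}\cup S_\gamma)$ into $\C$ that fixes this model and sends $a_\alpha$ to $a_{i_\gamma}$.

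Extract along $J$, using functions that name $I$, the $a_\alpha$, the elements of each $H(t\cup s)$ for finite $t\subseteq J$ and $s\subseteq S_\Gamma$, and their images under the maps $g_{\gamma,\max t}$. This takes $\Gamma$ functions. We get a blueprint $\Phi$ with $I\subseteq\Phi(0)$ and a tuple $c\subseteq\Phi(1)$ corresponding to $a_\alpha$. We also get a continuous chain of sub-blueprints $\Phi_\gamma$ corresponding to $H(\,\cdot\,\cup S_\gamma)$. Embed $\Phi^{+\Gamma}$ in $\D$ over $I$, and let $q=\Av(c)$.

The named embeddings cohere, and their union over the finite subsets of $\Gamma$ shows that $a_{i_\gamma}$ realizes $q\rest\Phi_\gamma(\Gamma)$. The model $\Phi_0(\Gamma)$ contains a reflection of $c$, so $q$ is invariant over it. Hence $I$ is a Morley sequence of $q$. For a $\nu$-tuple $b$, all but fewer than $\chi(\nu)$ members of $I$ realize $q\rest b$ and are generic over $b$. So $q$ agrees with $p$ on $b$. \epf

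\section{Cubes}\label{cubes}

For a finite set $u$ of \emph{directions}, let $K^u$ be the AEC of functors $\Phi(\bar J)$ into $K$, with one finite linear order $J_i$ for each $i\in u$. Thus $K^\emptyset=K$, and $K^u=(K^{u\setminus i})'$ for each $i\in u$. By Lemma \ref{derived}, $K^u$ has a monster model $\D$ and no order property. The type of a tuple is determined by the $K$-type of its array over $(\Lambda,\dots,\Lambda)$, for large $\Lambda$. We can shift and reflect in each direction.

For $v\subseteq u$, the \emph{face} $\Phi|v\in K^v$ is obtained by putting $J_i=\emptyset$ for $i\notin v$. The \emph{boundary} is $\partial\Phi=\bigcup_{v\subsetneq u}\Phi|v$. The face $\D|v$ is a monster model for $K^v$, and computes the same types as $\D$.

Let $1_v$ be the family with $|J_i|=1$ for $i\in v$ and $J_i=\emptyset$ otherwise. Put
\[
D_v=\D(1_v),\qquad \partial_v=\bigcup_{w\subsetneq v}D_w.
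\]
We regard each $D_v$ as contained in $D_u$. The class $D_u$ is a monster model for $K$, and $\equiv^K$ denotes equality of $K$-types in it. An unadorned $\equiv$ refers to $K^u$.

\begin{defin}
A set $E\subseteq\partial(\D|v)$ is a \emph{$v$-base} for $c\subseteq\D|v$ if $c'\equiv_Ec$ implies $c'\equiv_{\partial(\D|v)}c$. We omit $v$ when it is clear.
\end{defin}

Equivalently, tuples $x\equiv_Ex'$ from $\partial(\D|v)$ have the same type over $cE$. Being a base depends only on the type of $cE$.

\begin{lemma}\label{base}
Let $c\subseteq\D|v$ be a $\mu$-tuple.
\begin{enumerate}
\item $c$ has a $v$-base of size at most $h(\mu)$. If $c\subseteq D_v$, it can be taken in $\partial_v$.
\item Suppose $c\subseteq\Phi_0\prec\dots\prec\Phi_{|v|}\prec\D|v$, where $\|\Phi_0\|\geq\mu$ and $\Phi_{k+1}$ contains a shift of $\Phi_k$ of length $\gg\|\Phi_k\|$ in each direction of $v$. Then $\partial\Phi_{|v|}$ is a $v$-base for $c$.
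\item If $E$ is a $v$-base for $c$ and $c'\equiv_Ec$, then $c$ and $c'$ have the same type over $\bigcup_{i\in v}\D|(u\setminus i)$.
\end{enumerate}
\end{lemma}

\pf We prove the following by induction on the size of $w\subseteq v$.

\medskip\noindent{\bf Claim:} For every $\nu\geq\mu$ there is $E\subseteq\partial(\D|v)$ such that $c'\equiv_Ec$ implies $c'\equiv_xc$ for all $\nu$-tuples $x\subseteq\bigcup_{i\in w}\D|(u\setminus i)$. The set $E$ is obtained from $c$ by adding a reflection $|w|$ times, each of length $\gg$ the sum of $\nu$ and the size of what we have so far.

\medskip\noindent{\bf This is enough:} For (1) and (2), take $u=v=w$ and $\nu=\tau(\mu)$, and note that a reflection of a tuple from $D_v$ lies in $\partial_v$. For (3), $c$ and $c'$ have the same type over $\partial(\D|v)$, and hence over the set given by the claim for any $\nu$.

\medskip\noindent{\bf Proof of claim:} The case $w=\emptyset$ is trivial. Fix $i\in w$ and $\Gamma\gg\Gamma_0\gg\nu$. Let $\rho\subseteq\D|(v\setminus i)$ be a reflection of $c$ of length $\Gamma$ in direction $i$, given by a shift $\Phi^{+\Gamma}$. Let $E'$ be given by induction for $c\rho$, $w\setminus i$, and $\Gamma_0$. Put $E=\rho\cup E'$.

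Write $x=x'y$, where $y\subseteq\D|(u\setminus i)$ and $x'\subseteq\bigcup_{l\in w\setminus i}\D|(u\setminus l)$. Shifting a model that contains $\Phi^{+\Gamma}$ and $x'$ gives a reflection $\rho^*\xi^*$ of $cx'$ of length $\Gamma$. Now $\rho$ followed by $\rho^*$ lies in the array of $c$ over $\Gamma+\Gamma$, so their blocks of length $\Gamma_0$ form an indiscernible sequence. By Lemma \ref{basic}(1), some block $\rho_0$ of $\rho$ has the same type over $cx'$ as some block of $\rho^*$. Hence there is $\xi$ such that $\rho_0\xi$ is a reflection of $cx'$ of length $\Gamma_0$. By its sorts, $\xi$ lies in $\bigcup_{l\in w\setminus i}\D|(u\setminus l)$.

If $c'\equiv_Ec$, then $c'\rho\equiv_{x'\xi}c\rho$ by the choice of $E'$. So $c'x'\equiv_{\rho_0\xi}cx'$, and Lemma \ref{reflect} gives $c'x'\equiv_ycx'$. \epf

We need to discuss sets for which only some subsets have been given types.

\begin{defin}
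A \emph{marked $u$-set} is a set $A$ with the following data:
\begin{itemize}
\item faces $A_v$ for $v\subseteq u$, increasing with $v$, with $A_u=A$;
\item an ideal of \emph{bounded} subsets, containing the finite sets;
\item a $K^u$-type for each bounded tuple, coherent under restriction, such that tuples from $A_v$ get types of tuples from $\D|v$.
\end{itemize}
A map from a subset of $A$ into $\D$, or into another marked set, is \emph{marked} if it preserves the types of bounded tuples. Put $\partial A_v=\bigcup_{w\subsetneq v}A_w$. We call $A$ \emph{closed} if, for every $v$, each bounded subset of $A_v$ has a bounded $v$-base in $\partial A_v$.
\end{defin}

\begin{lemma}[Gluing]\label{glue}
Let $A$ be a marked $u$-set.
\begin{enumerate}
\item Let $c\subseteq A_v$ be bounded, with bounded $v$-base $E\subseteq\partial A_v$, and let $E\subseteq Z\subseteq\bigcup_{w\not\supseteq v}A_w$. If marked maps on $cE$ and on $Z$ agree on $E$, their union is a marked map.
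\item If $A$ is closed and $f_v:A_v\to\D$, for $v\subsetneq u$, are marked maps that increase with $v$, then their union is a marked map on $\partial A_u$.
\end{enumerate}
\end{lemma}

\pf For (1), we may assume that $Z$ is bounded, that $cZ\subseteq\D$, and that the map on $Z$ is the identity. The image $c'$ of $c$ satisfies $c'\equiv_Ec$, so Lemma \ref{base}(3) applies. For (2), add the faces one at a time in order of size, using (1). \epf

Let $\Omega$ be an $h$-closed cardinal of cofinality $\omega$. A model in $K^u$ is \emph{filtered} if it is given as the union of an $\omega$-chain of submodels of size $<\Omega$. A set is \emph{low} if it lies in a member of the chain, and a map is low if it takes low sets to low sets. We regard a filtered model as a marked set whose bounded sets are the low sets.

A filtered model is \emph{special} if every type of length $<\Omega$ over a low set is realized by a low tuple. Special models exist because $\Omega$ is a strong limit. They are closed by Lemma \ref{base}(1), and their faces are special.

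\begin{lemma}\label{special}
Let $\Phi\in K^u$ be filtered and closed, and let $\Psi\in K^u$ be special. Every compatible family of low embeddings $\Phi|v\to\Psi|v$, for $v\subsetneq u$, extends to a low embedding $\Phi\to\Psi$. If $\Phi$ is special and the given maps are isomorphisms with low inverses, the extension can be taken to be one as well.
\end{lemma}

\pf By gluing, the union $f$ of the given maps is marked. Suppose $g$ is defined on a low set, has low range, and $g\cup f$ is marked. Let $c$ be a larger low set, with low base $E$. Since $\Psi$ is special, $g\cup(f\rest E)$ extends to a marked map on $cE$ with low range. By Lemma \ref{glue}(1), its union with $f$ is marked. Repeat this $\omega$ times, going back and forth for the second assertion. \epf

For a linear order $V$, a \emph{$K^V$-model} is a family $\Theta^u\in K^u$, for finite $u\subseteq V$, with $\Theta^u|v=\Theta^v$. We write $\Theta(1_V)\in K$ for the directed union of the models $\Theta^u(1_u)$.

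\begin{prop}\label{univ}
There are special models $\A^u\in K^u$, depending functorially on the finite linear order $u$, with $\A^u|v=\A^v$ and the same low sets in each face. If $|V|<\Omega$, then every $K^V$-model $\Theta$ of size $<\Omega$ embeds into the $K^V$-model $\seq{\A^u:u\subseteq V}$, with each $\Theta^u$ having low image.
\end{prop}

\pf Suppose that $\A^v$ has been defined for $|v|<n$, and let $|u|=n$. Take any special $\Psi\in K^u$. By Lemma \ref{special} and induction on $|v|$, there are compatible isomorphisms $\A^v\to\Psi|v$ for $v\subsetneq u$. Put $\A^u=\Psi$, with these as face maps. Transport this to the other orders of size $n$ along the unique order isomorphisms.

For the second assertion, put $\Theta_0=\Theta$. Let $\Theta_{m+1}$ be the shift of $\Theta_m$ by $h(\|\Theta_m\|+|V|)$ in all directions of $V$ simultaneously. By Lemma \ref{base}(2), each $\bigcup_m\Theta_m^u$ is a closed filtered model. Embed these by induction on $|u|$, using Lemma \ref{special}. \epf

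\section{Unions of closed systems}\label{chains}

\begin{defin}
A \emph{system} is a functor $A$ from finite linear orders to sets and injections, in which each $A(u)$ is a marked $u$-set with faces $A(v)$. Tuples from $A(v)$ get types of tuples from $D_v$, and the maps of the functor preserve the markings. Unless we say otherwise, all subsets are bounded.

The system is \emph{closed} if every $A(u)$ is closed. It is a \emph{system of models} if every $A(u)$ has the type of a $K$-submodel of $D_u$; then $A$ is a blueprint for $K$. An \emph{$n$-skeleton} is defined in the same way, using only orders of size at most $n$. Embeddings and subsystems preserve markings.
\end{defin}

Thus a system is closed when $\partial A(u)$ is a base for $A(u)$, for all $u$. Our basic example of a system is $\bA(u)=\A^u(1_u)$, with every tuple given its type in $\A^u$.

\begin{lemma}\label{embed}
Let $A^0\subseteq A$ be closed systems of size $<\Omega$, where $A^0$ may be empty. An embedding $A^0\to\bA$ under which each $A^0(u)$ has low image extends to such an embedding of $A$. We may also prescribe a compatible embedding of this kind on the $n$-skeleton of $A$. The same holds for skeleta.
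\end{lemma}

\pf Use induction on $|u|$. By Lemma \ref{glue}, the map already defined on $\partial A(u)\cup A^0(u)$ is marked. It extends to $A(u)$ because $\A^u$ is special. \epf

The next theorem is the central step of the paper.

\begin{theorem}\label{chain}
Let $\seq{A_\xi:\xi<\delta}$ be an increasing chain of systems of models, with $\delta$ a limit ordinal. Suppose that $\partial A_{\xi+1}(u)$ is a base for $A_\xi(u)$, for all $\xi$ and $u$. Then the union $A$ has a unique marking extending those of the $A_\xi$, and it is closed. Moreover, a map $A(u)\to D_u$ is marked as soon as it is marked on every $A_\xi(u)$.
\end{theorem}

In particular, this applies to every chain of closed systems of models.\medskip

\pf We use induction on $\delta$. Call a map from a subset of $A(u)$ \emph{admissible} if its restriction to each $A_\xi(u)$ is marked. If we declare the subsets of the $A_\xi(u)$ to be the bounded sets, then $A(u)$ is closed, so Lemma \ref{glue} applies to admissible maps. An admissible map on all of $A(u)$ is a $K$-embedding.

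\medskip\noindent{\bf Claim 1:} Every compatible family of admissible maps on the proper faces of $A(u)$ extends to an admissible map on $A(u)$.

By gluing, the union $f$ of the family is admissible. We define increasing maps $g_\xi$ on $A_\xi(u)$ such that $g_\xi\cup f$ is admissible. At stage $\xi$, let $g$ be the union of the earlier maps. Then $g\cup f$ is admissible. This is clear unless $\xi$ is a limit. In that case, the induction hypothesis says that $g$ is marked and that $\bigcup_{\zeta<\xi}A_\zeta$ is closed, so Lemma \ref{glue}(1) applies.

Extend $g\cup(f\rest\partial A_{\xi+1}(u))$ to a marked map on $A_{\xi+1}(u)$, and let $g_\xi$ be its restriction to $A_\xi(u)$. By Lemma \ref{glue}(1) again, $g_\xi\cup f$ is admissible. The union of the $g_\xi$ is as required.

\medskip\noindent{\bf Claim 2:} If $f,f':A(u)\to D_u$ are admissible and agree on $\partial A(u)$, then $f(A(u))$ and $f'(A(u))$ have the same type over $\partial\D$.

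We may assume $u=\{1,\dots,n\}$ with $n\geq1$. Suppose that the types differ over $z=z_1\dots z_n$, where $z_i\subseteq\D|(u\setminus i)$. Let $\Theta\prec\D$ contain both images and $z$. Choose $\Lambda$ so large that the arrays of $f(A(u))z$ and $f'(A(u))z$ over $(\Lambda,\dots,\Lambda)$ have distinct $K$-types $p$ and $p'$. Let $\Gamma_0,\dots,\Gamma_n$ and $t$ be given by Lemma \ref{guess} for $K$ and tuples of this size. Well-order each $\Gamma_i$.

Put $V_i=\Gamma_i\times\Lambda$, ordered lexicographically, and $V=V_1+\dots+V_n$. Define a $K^V$-model $\hat\Theta$ by
\[
\hat\Theta^w(\seq{J_x:x\in w})=\Theta\Bigl(\sum_{x\in w\cap V_1}J_x,\ \dots,\sum_{x\in w\cap V_n}J_x\Bigr).
\]
Then $\hat\Theta(1_V)=\Theta(V_1,\dots,V_n)$. Embed $\hat\Theta$ in $\A$ by Proposition \ref{univ}, for some $\Omega$ above all these sizes.

Fix $S\subseteq\Gamma_1\times\dots\times\Gamma_n$. We construct compatible admissible maps $F_w:A(w)\to\bA(w)$ with low range, for finite $w\subseteq V$. First suppose that $w$ meets each $V_i$ at most once. Then $\hat\Theta^w$ is a copy of a face of $\Theta$. If $|w|=n$ and the first coordinates of $w$ form an element of $S$, let $F_w$ be the corresponding copy of $f'$. Otherwise let it be the corresponding copy of a restriction of $f$. These maps are compatible because $f$ and $f'$ agree on the boundary. For the other sets $w$, use induction on $|w|$. Claim 1 gives an extension into the monster model of $K^w$, and we move it into a low part of $\A^w$ over the image of the boundary.

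The union of the $F_w$ is a $K$-embedding $F^S:A(V)\to\bA(V)$. For $\bar\gamma\in\prod_{i\geq1}\Gamma_i$, consider the blocks $\{\gamma_i\}\times\Lambda\subseteq V_i$. Let $a(\bar\gamma)\subseteq A(V)$ list the models $A(w)$ for which $w$ has one element in each block. Let $z_i(\bar\gamma)\subseteq\bA(V)$ be the array of $z_i$ over these blocks. It does not depend on $\gamma_i$. By construction, the $K$-type of
\[
F^S(a(\bar\gamma))\,z_1(\bar\gamma)\dots z_n(\bar\gamma)
\]
is $p'$ if $\bar\gamma\in S$, and $p$ otherwise.

Now fix a copy of $A(V)$ in the monster model of $K$. For each $\gamma_0\in\Gamma_0$, carry out the construction with $S=\{\bar\gamma:t(\gamma_0,\bar\gamma)=p\}$, and embed $\bA(V)$ in the monster model by a map extending $(F^S)^{-1}$. Let $z_i(\gamma_0,\bar\gamma)$ be the image of $z_i(\bar\gamma)$. Then $a(\bar\gamma)$ does not depend on $\gamma_0$, and $z_i(\gamma_0,\bar\gamma)$ does not depend on $\gamma_i$. Their joint type differs from $t(\gamma_0,\bar\gamma)$ at every point. This contradicts Lemma \ref{guess} and proves the claim.

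\medskip
By Claim 1, there are admissible maps on every $A(u)$. We show by induction on $|u|$ that their images all have the same type, and that the boundary is a base. Let $f,f'$ be admissible. By induction and gluing, $f'f^{-1}$ is elementary on $f(\partial A(u))$. So we may move $f'$ to agree with $f$ there, and then Claim 2 gives equality of types. Any realization of the type of $f(A(u))$ over $f(\partial A(u))$ is the image of an admissible map. So Claim 2 also shows that $f(\partial A(u))$ is a base. \epf

Fix an $h$-closed cardinal $\theta_0$ of cofinality $\omega$.

\begin{defin}
Let $X$ be a system in which at least the sets of size $\leq\theta_0$ are bounded. We call $X$ \emph{good} if every subset of size $\leq\theta_0$ is contained in a closed subsystem of models of size $\leq\theta_0$.
\end{defin}

\begin{lemma}\label{good}\
\begin{enumerate}
\item Every subset $Z$ of a good system lies in a good subsystem of size at most $|Z|+\theta_0$.
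\item If $X$ is good, its marking on sets of size $\leq\theta_0$ extends uniquely to all subsets, and makes $X$ a closed system of models. A map $X(u)\to D_u$ that is marked on sets of size $\leq\theta_0$ is marked.
\item The union of a chain of good systems is good.
\item $\bA$ is good when $\Omega>\theta_0$.
\end{enumerate}
\end{lemma}

\pf First, the union of a chain $\seq{X_\xi:\xi<\delta}$ of good subsystems of a given system is good. Indeed, let $Z$ be a subset of the union of size $\leq\theta_0$. If $\cf\delta>\theta_0$, it lies in some $X_\xi$. Otherwise, along a cofinal sequence of length $\cf\delta$, choose increasing closed subsystems of models $Y_\xi\subseteq X_\xi$ of size $\leq\theta_0$ with $Z\cap X_\xi\subseteq Y_\xi$. By Theorem \ref{chain}, their union is closed, and the marking that the theorem gives it is the one it already has.

Now (1) follows by induction on $|Z|$. For (2), use induction on the size of $X$. If it is at most $\theta_0$, there is nothing to prove. Otherwise write $X$ as the union of a chain of smaller good subsystems and apply Theorem \ref{chain}. The resulting marking extends the given one, by the uniqueness for chains $\seq{Y_\xi}$ as above. Then (3) follows from (2), Theorem \ref{chain}, and the first paragraph.

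For (4), write a given set of size $\leq\theta_0$ as $\bigcup_{m<\omega}Z_m$, where each $Z_m(u)$ is low and has size $<\theta_0$. Choose increasing subsystems of models $Y_m\supseteq Z_m$, with each $Y_m(u)$ low and of size $<\theta_0$, such that $\partial Y_{m+1}(u)$ is a base for $Y_m(u)$. This is possible by Lemma \ref{base}(1) and recursion on $|u|$: when choosing $Y_{m+1}(u)$, include the images of its faces and the finitely many pieces of a base for the next higher set of $Y_m$. Theorem \ref{chain} applies to this chain. \epf

From now on, good systems carry the marking given by (2). We can now compare $K^u$-types with $K$-types.

\begin{prop}\label{upgrade}
If $c,c'\subseteq D_u$ and $c\equiv^K_{\partial_u}c'$, then $c\equiv_{\partial\D}c'$.
\end{prop}

\pf We use induction on $|u|$, the case $u=\emptyset$ being trivial. We may append to both tuples a base for $c$ that lies in $\partial_u$. So it is enough to show $c\equiv c'$.

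Fix $i\in u$ and put $w=u\setminus i$. Let $q=\Av(c)$ and $q'=\Av(c')$ in direction $i$. These are $K^w$-types over $\D|w$. Putting $|J_i|=1$ in $\D$ gives a monster model for $K^w$. The induction hypothesis, applied there to $cy$ and $c'y$ for $y\subseteq D_w$, shows that $q$ and $q'$ agree on $D_w$. Both are invariant over a set $E\subseteq D_w$, namely a union of reflections. By Lemmas \ref{derived}(1) and \ref{avg}, it is enough to find Morley sequences of $q$ and $q'$, of a given length $\Lambda$, that have the same type.

We build a continuous chain of closed systems of models $G_\gamma$ and increasing marked maps $f_\gamma,f'_\gamma:G_\gamma(w)\to D_w$. We also build continuous chains of submodels $\Psi_\gamma,\Psi_\gamma'$ of $\D|w$ that contain the respective images. Start with $G_0=\bA$, for a large $\Omega$, and with $f_0=f_0'$ having $E$ in its range. At limits take unions; the maps remain marked by Theorem \ref{chain}.

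At stage $\gamma$, let $a_\gamma,a_\gamma'\subseteq D_w$ realize $q\rest\Psi_\gamma$ and $q'\rest\Psi'_\gamma$. The map $f'_\gamma f_\gamma^{-1}$ is elementary and fixes $E$. Since $q$ and $q'$ are $E$-invariant and agree on $D_w$, it remains elementary when we add $a_\gamma\mapsto a_\gamma'$. By Lemma \ref{embed}, we can embed $G_\gamma$ in $G_{\gamma+1}=\bA$, for a larger $\Omega$, with low image. Realize there the type of $a_\gamma$ over $f_\gamma(G_\gamma(w))$, and extend the two maps so that they send this realization to $a_\gamma$ and $a'_\gamma$.

The sequences $\seq{a_\gamma:\gamma<\Lambda}$ and $\seq{a'_\gamma:\gamma<\Lambda}$ are Morley sequences, and $f'_\Lambda f_\Lambda^{-1}$ takes one to the other. \epf

\section{Filling in a skeleton}\label{fill}

Fix an $h$-closed cardinal $\theta>\theta_0$. From now on, \emph{small} means of size $<\theta$.

\begin{defin}
Let $X$ be a system or skeleton whose bounded sets are the small sets. We call $X$ \emph{complete} if the following holds whenever $X(u)$ is defined and $v\subseteq u$. Given a small $c\subseteq X(u)$, a marked map $e:c\to D_u$, and a small $d\subseteq D_v$, there is $d'\subseteq X(v)$ such that $cd'$ has the type of $e(c)d$.
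\end{defin}

A complete $0$-skeleton is just a $\theta$-saturated model. In a complete skeleton, small sets have small bases, by Lemma \ref{base}(1). Adding bases from the top dimension downwards, we see that each small set lies in a small closed subskeleton. The proof of Lemma \ref{embed} works for embeddings of small closed skeleta into a complete skeleton. The proof of Lemma \ref{good}(4) shows that a complete system is good.

Our aim is to extend every complete skeleton to a good system. We first show how to add one dimension.

\begin{lemma}\label{merge}
Let $u\neq\emptyset$, let $q$ be an average type over the $K$-monster model $D_u$, and let $\nu$ be at least its length. Some tuple from $D_u$ realizes $q\rest x$ for every $\nu$-tuple $x\subseteq\partial_u$.
\end{lemma}

\pf Let $q=\Av(c)$. Take a blueprint $\Sigma\in K'$ containing $c$ such that $q$ is invariant over $\Sigma(0)\subseteq D_u$. Embed $\Sigma(\Lambda)$ in $D_u$ over $\Sigma(0)$, for a large $\Lambda$, and extract in the class $K^u$. We get $\Theta(\bar J;J)\in(K^u)'$, with $\Sigma(J)\prec\Theta(1_u;J)$ naturally in $J$, and with $\Sigma(0)$ having the same $K^u$-type in $\Theta(\,\cdot\,;\emptyset)$ as in $\D$. Put $\Gamma=\chi(\nu)$ and
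\[
\tilde\Theta(\bar J)=\Theta\Bigl(\bar J;\ \bigl(\textstyle\prod_{i\in u}J_i\bigr)\times\Gamma\Bigr),
\]
with the lexicographic order. This is a model in $K^u$, and we embed it in $\D$ over $\Sigma(0)$. It contains $\Sigma(\Gamma)$ in sort $1_u$. By Lemma \ref{avg}, the array $\seq{c_\gamma:\gamma<\Gamma}$ is a Morley sequence of $q$ and converges to $q$. So it is enough to show that all the $c_\gamma$ have the same type over $\partial\D$.

By Lemma \ref{base}(2), for a large ordinal $I$, the boundary $E$ of the shift of $\tilde\Theta$ by $I$ in all directions is a base for $c_0$. Compare the arrays of $c_0E$ and $c_\gamma E$ over $(\Lambda,\dots,\Lambda)$, for any $\Lambda$. Let $P=\prod_i\Lambda$ and $Q=\prod_i(I+\Lambda)\setminus P$. In the last variable of $\Theta$, the array of $E$ uses only indices from $Q\times\Gamma$, and that of $c_\gamma$ uses $P\times\{\gamma\}$. The map that fixes $Q\times\Gamma$ and sends $(\bar\jmath,0)$ to $(\bar\jmath,\gamma)$ for $\bar\jmath\in P$ is order preserving. So the two arrays have the same $K$-type. Hence $c_\gamma\equiv_Ec_0$, as needed. \epf

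For the next lemma, let $X$ be a complete $n$-skeleton and $|u|=n+1$. Suppose that the faces $X(v)$, for $v\subsetneq u$, have been compatibly identified with subsets of $D_v$ by marked maps. Write $\partial X$ for their union. Call a small tuple from $D_u$ \emph{free} if it has a small base in $\partial X$. Assume the following.
\begin{enumerate}
\item[(a)] There is $B$ with $\partial X\subseteq B\subseteq D_u$ that is $\theta$-saturated in the sense of $K$, and whose small subsets are free.
\item[(b)] For small $E\subseteq\partial X$ and small $x_v\subseteq D_v$, $v\subsetneq u$, there are $x'_v\subseteq X(v)$ with $\seq{x_v'}\equiv_E\seq{x_v}$.
\end{enumerate}
If $n=0$, these hold with $B=X$.

\begin{lemma}\label{top}
Under these assumptions, the following hold.
\begin{enumerate}
\item Two free $\mu$-tuples with the same $K$-type over each $\tau(\mu)$-tuple from $\partial X$ have the same type over $\partial\D$.
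\item For every small $r\subseteq D_u$ there is a free $\tilde r$ with the same $K$-type as $r$ over every small subset of $\partial X$.
\item Let $Z\subseteq D_u$ and $\lambda=\lambda^{<\theta}\geq|Z|+|X|+\theta^+$. There is a $K$-submodel $R\supseteq Z\cup\partial X$ of $D_u$, of size at most $\lambda$, such that $X$ and $R$ form a complete $(n+1)$-skeleton when each small $r\subseteq R$ is marked with the type of $\tilde r$. Free tuples keep their types.
\end{enumerate}
\end{lemma}

\pf (1) Let $E\subseteq\partial X$ be a small base for both tuples. By (b), any $\tau(\mu)$-tuple from $\partial_u$ can be moved into $\partial X$ over $E$, and this changes its type over neither tuple. So the two tuples have the same $K$-type over $\partial_u$. Apply Proposition \ref{upgrade}.

(2) Let $r$ be a $\mu$-tuple and let $\tau(\mu)\leq\nu<\theta$. Proposition \ref{local}, applied to $B$, gives an average type $q$ and a small Morley sequence $I\subseteq B$. Take $\tilde r$ from Lemma \ref{merge}. It has the same $K$-type as $r$ over every $\nu$-tuple from $\partial X$.

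Let $E\subseteq\partial X$ be a small base for $I$. We show that it is a base for $\tilde r$. Given $r'\equiv_E\tilde r$, choose $I'$ with $r'I'\equiv_E\tilde rI$. Over each $\nu$-tuple from $\partial_u$, the $K$-type of $\tilde r$ is that of almost all members of $I$. So the same holds for $r'$ and $I'$. Since $I'\equiv_{\partial_u}I$, the tuples $r'$ and $\tilde r$ have the same $K$-type over each such $\nu$-tuple. By the choice of $\tau$ and Proposition \ref{upgrade}, $r'\equiv_{\partial\D}\tilde r$.

Thus $\tilde r$ is free. By (1), its type over $\partial\D$ does not depend on $\nu$. This proves (2).

(3) By (1), the assignment $r\mapsto gtp(\tilde r)$ is coherent under restriction and gives free tuples their own types. In particular it agrees with the marking of $X$. We check the condition for completeness in all of $D_u$. Then $R$ is obtained by closing under witnesses for $\theta^+$ steps.

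Let $r$ be small and let $d\subseteq D_v$ be small. Take a base $E_1\subseteq\partial_u$ for $\tilde rd$. By (b), we can move $E_1$ into $\partial X$ over a base for $\tilde r$, and hence over $\tilde r$. If $v\neq u$, we can move $d$ into $X(v)$ at the same time, and we are done. So let $v=u$, and assume that $\tilde rd$ is free. Let $\nu=\tau(\mu)$, where $rd$ is a $\mu$-tuple. By (1), it is enough to find $d'$ with $rd'\equiv^K_x\tilde rd$ for all $\nu$-tuples $x\subseteq\partial X$.

Suppose there is none. An average type $q$ over $D_u$, in the variables of $d$, can be realized over $r\cup\partial X$. So for each such $q$ there is a $\nu$-tuple $x_q\subseteq\partial X$ at which its realizations fail. Let $\nu'\gg\nu$ be small and regular. Choose a small $\nu'$-saturated $B_0\subseteq D_u$ that contains $r$, and that contains $x_q$ whenever $q$ has a Morley sequence $I\subseteq B_0$ with $\chi(\nu)\leq|I|<\nu'$. This is possible because $I$ determines $q$. By (2), there is $d_0$ such that $rd_0$ and $\tilde rd$ have the same $K$-type over $B_0\cap\partial X$. Proposition \ref{local}, applied to $d_0$ and $B_0$, gives such a $q$ that agrees with $d_0$ over $rx_q$. This contradicts the choice of $x_q$. \epf

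\begin{theorem}\label{filling}
Every complete $n$-skeleton $X$ is the $n$-skeleton of a good system.
\end{theorem}

We would like to apply Lemma \ref{top} repeatedly. To do so we must first embed the faces of $X$ in $D_u$, and we do this along a chain of smaller good systems. Such a chain need not exist for an arbitrary value of $|X|$, so we collapse $|X|$ to a convenient size. What we bring back from the forcing extension is a statement about objects of the ground model.

Here is the convention. Suppose $W$ is an extension of the universe by a forcing that adds no sequences of length $\sigma+\theta$. In $W$, the monster models, types, and good systems of size $\leq\sigma$ are always those of the ground model. Only skeleta, complete systems, and long chains may be new, and their elements are taken from the ground model. A recursion of length at most $\sigma$ through ground model objects can be carried out in $W$ and has its result in the ground model. In particular, Lemma \ref{good}(1) for $|Z|\leq\sigma$ remains valid for a complete system in $W$. So do Proposition \ref{local} and Lemma \ref{top} when $B$ and $X$ are in $W$: their proofs construct only small objects, apart from the final closure in Lemma \ref{top}(3), and any subset of $D_u$ in $W$ is covered by one from the ground model.\medskip

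\pf Say that a good system is \emph{over $X$} if its $n$-skeleton is a subfunctor of $X$ and the two markings agree on sets of size $\leq\theta_0$. By Lemma \ref{good}, they then agree on all small sets. A union of a chain of good systems over $X$ is over $X$. Indeed, a set of size $\leq\theta_0$ in the union lies in one member or in the union of a chain of closed subsystems of size $\leq\theta_0$, and Theorem \ref{chain} applies to that chain.

We prove the following by induction on $\sigma\geq\theta_0$.

\medskip
\noindent$(*)_\sigma$\quad Let $X$ be a complete skeleton in an extension by a $(\sigma+\theta)^+$-closed forcing. Let $Z\subseteq X$, and let $A_0\subseteq A_1,A_2$ be good systems over $X$, all of size at most $\sigma$. The systems may also be empty. Then there is a good system $A$ over $X$, of size at most $\sigma$, that contains $Z$, together with embeddings of $A_1$ and $A_2$ into $A$ that agree on $A_0$ and fix their parts in $X$.

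\medskip\noindent{\bf This is enough:} Use the trivial forcing, $Z=X$, and $\sigma=|X|+\theta_0$.

\medskip\noindent{\bf Case $\sigma<\theta$:} Choose a small closed subskeleton $x\subseteq X$ that contains $Z$ and the $n$-skeleta of $A_1$ and $A_2$. By Lemma \ref{embed}, we can embed $x$ in $\bA$, for some $\Omega>\theta$, then extend this to $A_0$, and then to each of $A_1$ and $A_2$. Let $A^*\subseteq\bA$ be a small good subsystem containing all the images. By completeness, the $n$-skeleton of $A^*$ embeds into $X$ over $x$. This makes $A^*$ a system over $X$, and Lemma \ref{good}(1) gives $A$.

Before choosing $A^*$, we could have realized in $\bA$ any small type over $A_1(u)$. So every such type, of a tuple from some $D_v$, is realized in $A'(v)$ for a small good system $A'\supseteq A_1$ over $X$.

\medskip\noindent{\bf Case $\sigma\geq\theta$:} Put $\lambda=\sigma^+$. Force further with the $\lambda$-closed collapse of $|X|+2^\sigma$ to $\lambda$. The whole extension is $\lambda$-closed, $X$ is still complete, and now $|X|\leq\lambda=\lambda^{<\theta}$. It is enough to find $A$ in this extension, since $A$ will belong to the ground model.

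\medskip\noindent{\bf Claim:} Let $Y$ be a complete $m$-skeleton of size at most $\lambda$, and suppose $A_1$ and $A_2$ are over $Y$. Then $Y$ extends to a complete $(m+1)$-skeleton $Y'$ of size at most $\lambda$, into which the $(m+1)$-skeleta of $A_1$ and $A_2$ embed, over $Y$ and compatibly on $A_0$.

First let $\Psi$ be a good system over $Y$ of size at most $\sigma$. Let $C\subseteq\Psi$ and $C'\supseteq C$ be small good systems over $Y$. Then $\Psi$ and $C'$ can be amalgamated over $C$ in a good system over $Y$ of size at most $\sigma$. To see this, write $\Psi$ as the union of a continuous chain $\seq{C_i:i<\sigma}$ of good subsystems, with $C_0=C$ and $|C_i|\leq|C'|+|i|+\theta_0$. Starting from $C'$, amalgamate with each $C_{i+1}$ over $C_i$ in turn, using $(*)_{\sigma'}$ for $\sigma'<\sigma$, and take unions at limits.

By this and the first case, $\Psi$ can be extended so as to contain a given element of $Y$, or to realize a given small type over a small subset of some $\Psi(u)$. By bookkeeping, we get a continuous chain $\seq{\Psi_\alpha:\alpha<\lambda}$ of good systems over $Y$, each of size at most $\sigma$, whose union is a complete system with $m$-skeleton $Y$.

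Let $|u|=m+1$. Choose increasing marked maps $e_\alpha:\Psi_\alpha(u)\to D_u$. At limits their union is marked, by Theorem \ref{chain}. The union $e$ of all the $e_\alpha$ embeds the faces $Y(v)$ in $D_u$. Assumptions (a) and (b) hold, with $B$ the range of $e$, by completeness.

For $v\subsetneq u$ and $\ell\leq2$, the restriction of $e$ to $A_\ell(v)$ is marked, by Lemma \ref{good}(2). By gluing, these maps extend to a marked map on $A_0(u)$, and then to marked maps on $A_1(u)$ and $A_2(u)$. Small subsets of the images are free, because they lie in small good subsystems. Apply Lemma \ref{top}(3), with $Z$ the union of the images. This proves the claim.

\medskip
Starting from $X$ and applying the claim $\omega$ times, we get a complete system with $n$-skeleton $X$, into which $A_1$ and $A_2$ embed compatibly. This system is good, so it has a good subsystem $A$ of size at most $\sigma$ that contains $Z$ and the two images. The embeddings into $A$ are marked by Lemma \ref{good}(2). \epf

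\section{The main theorem}\label{mainsec}

Let $\D$ now be the monster model of $K'$, and identify the monster model $\C$ of $K$ with $\D(0)$. Write $\dnf$ for $\dnf^\theta$. A small tuple from $\D(1)$ is \emph{free over $M$} if it has a small base in $M$.

\begin{prop}\label{lift}
Let $M\prec N\prec\C$, with $M$ $\theta$-saturated. There are a $\theta$-saturated $R\succ N$ and a $K$-embedding $e:R\to\D(1)$ over $M$ such that $M$ and $e(R)$, with their types in $\D$, form the $1$-skeleton of a good system. In particular, $M$ is a base for $e(R)$, and every small subset of $e(R)$ is free over $M$.
\end{prop}

\pf Apply Lemma \ref{top}(3) to the $0$-skeleton $M$, with $Z$ a copy of $N$ over $M$. This gives a complete $1$-skeleton $(M,R)$. By Theorem \ref{filling}, it is the $1$-skeleton of a good system. Let $e$ be a marked map on $R$ that fixes $M$. It preserves the $K$-types of small sets, so it is a $K$-embedding. \epf

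\begin{theorem}\label{main}
Let $K$ be an AEC with amalgamation, joint embedding, and no maximal models, and without the order property. There are arbitrarily large $\theta$ for which the following hold. Here $A$ and $B$ are arbitrary sets, and all the models are $\theta$-saturated.
\begin{enumerate}
\item \emph{Existence.} There is $A'\equiv_MA$ with $A'\dnf_MB$.
\item \emph{Symmetry.} $A\dnf_MB$ iff $B\dnf_MA$.
\item \emph{Transitivity.} If $M\prec N$, $A\dnf_MN$, and $A\dnf_NB$, then $A\dnf_MN\cup B$.
\item \emph{Extension.} If $M\prec N$ and $A\dnf_MN$, there is $A'\equiv_NA$ with $A'\dnf_MN\cup B$.
\item \emph{Uniqueness.} Suppose $M\prec N_1,N_1',N_2$ and $N_1\equiv_MN_1'$. If $N_1\dnf_MN_2$ and $N_1'\dnf_MN_2$, then $N_1\equiv_{N_2}N_1'$.
\item \emph{Local character.} For all $A$ and $N$, there is $M\prec N$ of size at most $(|A|+2)^\theta$ with $A\dnf_MN$.
\item \emph{Tameness.} Types of length $<\theta$ over $M$ are determined by their restrictions to subsets of size $<\theta$.
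\end{enumerate}
\end{theorem}

\pf Any $h$-closed $\theta>\theta_0$ works. By Proposition \ref{lift}, the $K$-type over $M$ of a small tuple $a$ is realized by a tuple $c\subseteq\D(1)$ that is free over $M$. Put $p^M_a=\Av(c)$. It is invariant over a small subset of $M$. By Lemma \ref{top}(1), it depends only on the restrictions of $gtp(a/M)$ to small sets. This already proves (7).

\medskip\noindent{\bf Claim:} $A\dnf_MB$ iff every small $a\subseteq A$ realizes $p^M_a\rest b$ for every small $b\subseteq M\cup B$.

The type $p_a^M$ has Morley sequences of every small length in $M$, and they converge to it. So $p^M_a\rest b$ is realized in $M$. This proves the implication from right to left.

Now suppose $A\dnf_MB$. Let $a\subseteq A$ and $b\subseteq B$ be small, and let $m\subseteq M$ be a small set over which $p_b^M$ is invariant. Choose $a'\subseteq M$ with $a'\equiv_{mb}a$. Since $b$ realizes $p^M_b\rest a'm$, invariance shows that it realizes $p^M_b\rest am$. By the first implication, $B\dnf_MA$. Repeating the argument with $A$ and $B$ exchanged finishes the claim. We have also proved (2).\medskip

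For (1), apply Proposition \ref{lift} to a model containing $A\cup M$, and let $A'$ realize $\Av(e(A))\rest(M\cup B)$. For (3), let $a\subseteq A$ be small. The types $p^M_a$ and $p^N_a$ agree on the small subsets of $N$, by the claim. So they are equal, by Lemma \ref{top}(1). Now (4) follows from (1) and (3). For (6), let $M\prec N$ contain, for each small $a\subseteq A$, a small base for the tuple defining $p^N_a$. Then $p_a^M=p_a^N$, and the claim applies.

It remains to prove (5). Take $R\succ N_1$ and $e$ from Proposition \ref{lift}. We show that $N_1\dnf_MN_2$ forces $N_1$ to realize $\Av(e(N_1))\rest N_2$. The same $e(N_1)$ serves for $N_1'$, so this is enough.

By (1), we may move $R$ over $N_1$ so that $R\dnf_{N_1}N_2$. Then $R\dnf_MN_2$, directly from the definition. By Proposition \ref{lift} over $N_2$, there is a $K$-embedding $g:R\to\D(1)$ such that $g(R)$ has the same $K$-type as $R$ over $N_2$, and the small subsets of $g(R)$ are free over $N_2$. In particular $g$ fixes $M$. For small $r\subseteq R$, both $g(r)$ and $e(r)$ are free over $N_2$. By the claim, they have the same $K$-type over each small subset of $N_2$. So $g(r)\equiv e(r)$, by Lemma \ref{top}(1). By Lemma \ref{good}(2), $g(R)\equiv_Me(R)$. Since $M$ is a base for $e(R)$, we get $\Av(g(R))=\Av(e(R))$, as required. \epf

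Invariance, monotonicity, and the fact that dependence is witnessed by small sets are immediate from the definition of coheir. So $\dnf$ is a stable independence relation on the $\theta$-saturated models in the sense of \cite{lrv}.

We now drop the assumption that the order property fails.

\begin{cor}\label{equiv}
For an AEC $K$ with amalgamation, joint embedding, and no maximal models, the following are equivalent.
\begin{enumerate}
\item $K$ does not have the order property.
\item Items (1)--(6) of Theorem \ref{main} hold for some $\theta>LS(K)$.
\item For some $\mu$, $K$ is Galois stable in every $\lambda=\lambda^\mu$.
\end{enumerate}
\end{cor}

\pf Theorem \ref{main} shows that (1) implies (2).

Assume (2), and put $\mu=2^\theta$. A model of size $\lambda=\lambda^\mu$ extends to a $\theta$-saturated model $N$ of the same size. Given an element $a$, apply local character $\theta^+$ times. This gives $\theta$-saturated models $M\prec N$ and $N_1\succ M$, of size at most $\mu$, with $a\in N_1$ and $N_1\dnf_MN$. By uniqueness, the type of $a$ over $N$ is determined by $M$ and the type of $aN_1$ over $M$. So there are at most $\lambda$ types over $N$.

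Finally, stability in $\lambda=\lambda^\nu$ implies stability in $\lambda$ for types of $\nu$-tuples \cite[Theorem 3.1]{boney}. On the other hand, the order property for $\nu$-tuples makes these types unstable in every sufficiently large cardinal \cite[Section 4]{sh394}. So (3) implies (1). \epf

We return to the setting of \cite{bg}. The \emph{weak $\kappa$-order property} holds if there are $M\in K_{<\kappa}$, types $p\neq q$ over $M$, and tuples $\seq{a_i,b_i:i<\kappa}$ of length $<\kappa$, such that $a_ib_j$ realizes $p$ for $i\leq j$ and $q$ for $i>j$. We use the following.

\begin{fact}[{\cite[Lemma 4.3]{bg}}]\label{bgfact}
Suppose that $K$ is fully $<\kappa$-tame and has no weak $\kappa$-order property. Let $M\prec M',N$, and let $a$, $a'\subseteq M'$, and $b\subseteq N$ have length $<\kappa$. If $a\equiv_Ma'$, $a\dnf^\kappa_MN$, and $b\dnf^\kappa_MM'$, then $ab\equiv_Ma'b$.
\end{fact}

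\begin{cor}\label{bgcor}
Let $K$ be an AEC with amalgamation, joint embedding, and no maximal models, and let $\kappa>LS(K)$. Suppose that $K$ is fully $<\kappa$-tame and -type short and has no weak $\kappa$-order property. Then there is $\theta$ such that $\kappa$-coheir, restricted to $\theta$-saturated models, satisfies $(E)$ and is an independence relation in the sense of \cite[Definition 3.3]{bg}.
\end{cor}

\pf Suppose that $K$ has the order property, and fix $M\in K_{LS(K)}$. By the Erd\H{o}s-Rado theorem, we may assume that the types of $a_ib_j$ and $a_jb_i$ over $M$ are constant for $i<j<\kappa$. They differ, so by shortness they differ on fewer than $\kappa$ coordinates. Restricting $\seq{a_{2i},b_{2i+1}:i<\kappa}$ to those coordinates gives the weak $\kappa$-order property. Hence $K$ has no order property. Take $\theta\geq\kappa$ from Theorem \ref{main}.

Let $M\prec N$ be $\theta$-saturated and let $A$ be any set. By existence, there are a $\theta$-saturated $M'\succ M$ and $A'\subseteq M'$ with $A'\equiv_MA$ and $M'\dnf^\theta_MN$. By symmetry, $N\dnf^\theta_MM'$. If $A\dnf^\kappa_MN$, then Fact \ref{bgfact} and shortness give $AN\equiv_MA'N$.

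So the type of $A'$ over $N$ is the only $\kappa$-coheir extension of the type of $A$ over $M$. This gives uniqueness for arbitrary sets, and shows that $\kappa$-coheir and $\theta$-coheir agree on these models. Thus $(E)$ holds by Theorem \ref{main}. Moving $M'$ over $N$ so that $A'$ goes to $A$ gives the model required for symmetry. Invariance, monotonicity, transitivity, and continuity hold for $\kappa$-coheir in any case \cite[Proposition 4.4]{bg}. \epf

We close with some comments on the statements.

\medskip\noindent\underline{No order property.} By Corollary \ref{equiv}, this hypothesis cannot be weakened. It must be assumed for tuples of all lengths. In a tame class it follows from stability in a single cardinal at or above the tameness cardinal \cite[Theorem 4.13]{vinf}. So Theorem \ref{main} applies to every stable tame class with a monster model, whether or not it is type short.

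\medskip\noindent\underline{Saturation.} Some restriction on the models is unavoidable, since existence for $\kappa$-coheir over $M$ implies that $M$ is $\kappa$-saturated. If all large models are $\theta$-saturated, the conclusions hold on a tail of $K$. This is the case when $K$ is categorical in some $\lambda=\lambda^{<\theta}$ \cite[Theorem 5.4]{bg}. Our proof gives no explicit value of $\theta$, because $\tau$ is obtained by replacement. In particular, we do not show that one can take $\theta=\kappa$ in Corollary \ref{bgcor}.

\medskip\noindent\underline{Uniqueness.} Theorem \ref{main}(5) concerns types of saturated models, as in \cite{lrv}. For types of arbitrary sets of unbounded size, we prove uniqueness only under the shortness assumption of Corollary \ref{bgcor}.

\end{document}
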